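\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand\egaldef{\stackrel{\mathrm{def}}{=}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\Var{\operatorname{Var}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\trel{t_{\mathrm{rel}}}
\newcommand\tmix{t_{\mathrm{mix}}}

\begin{document}
\title{Stochastic Deformations of Closed Random Walks:\\
Thermodynamic Limit and Sharp Relaxation Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a closed walk of $N$ steps on the square lattice, deformed by
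random local moves with a bias $\eta/N$ between left and right bends.
Fayolle and Furtlehner found that the walk unfolds at $\eta_c=2\pi$, and
reported a glassy phase at large $\eta$. We prove their thermodynamic
limit, with the exact order of the error and without assuming
reversibility, and we determine the time scale on which it is reached. The
relaxation time is of order $N^2$ for $\eta<\eta_c$, of order $N^{5/2}$ at
$\eta_c$, and of order $N^3$ for every $\eta>\eta_c$. In the last case the
mixing time from the worst initial walk is also of order $N^3$, so that no
fixed $\eta$ produces exponentially long-lived states. The same results hold
for the ABC model with equal densities. They prove the two scalings
conjectured by Bertini, Cancrini and Posta, and settle the question of
metastability in that model.
\end{abstract}

\section{Introduction}

A closed lattice walk is the simplest picture of a ring polymer. When its
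local moves favour one orientation, the ring behaves as if it were under
pressure, and a strong enough pressure inflates it to macroscopic size. This
gives a conservative one-dimensional dynamics with a phase transition, and
one would like to know both the state it reaches and the time it takes.

We work with the model of Fayolle and Furtlehner \cite{FF}. A configuration
is a sequence $\sigma=(\sigma_1,\dots,\sigma_N)$ of steps in
$S=\{1,i,-1,-i\}\subset\mathbb C=\RR^2$, with $\sum_j\sigma_j=0$. Each pair of
consecutive steps changes as follows:
\[
\begin{cases}
\text{a right bend $(\omega,\omega')$ becomes $(\omega',\omega)$ at rate $\lambda^+$},\\
\text{a left bend $(\omega,\omega')$ becomes $(\omega',\omega)$ at rate $\lambda^-$},\\
\text{a fold $(\omega,-\omega)$ turns by $\pm\pi/2$ at rate $\gamma^\pm$}.
\end{cases}
\]
This is the convention of \cite{FF} up to a reflection. The pair
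$(\sigma_N,\sigma_1)$ may be allowed to move (periodic boundary conditions) or
not (fixed extremities); we treat both cases. We also treat the triangular
version $S=\{1,e^{2i\pi/3},e^{4i\pi/3}\}$, which has no folds. It is the ABC
model with equal densities \cite{EKKM,CDE}.

The main result of \cite{FF} is a differential system for the stationary shape
as $N\to\infty$. It has nontrivial solutions when
$\eta=N(\lambda^+-\lambda^-)/(\lambda^++\lambda^-)$ exceeds $2\pi$. The
derivation assumes $\gamma^+/\gamma^-=1+O(1/N)$ and uses a conditional product
form stated without proof. Gibbs measures for the reversible case were given
later in \cite{FF2}. On the dynamical side, the simulations of \cite{FF}
suggested a glassy phase for $\eta\gtrsim50$.

More is known for the ABC model. Ayyer et al.\ \cite{ACL} found the minimizers
of its free energy. Bertini, Cancrini and Posta \cite{BCP} proved the law of
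large numbers, and showed that the relaxation time is $O(N^2)$ at sufficiently
small bias and at least of order $N^3$ above the critical bias. Fluctuating
hydrodynamics predicts a diffusion of the profile on the scale $N^3$
\cite{BD,BB}, and a critical scale $N^{5/2}$ \cite{GD}. An analogous trichotomy
is proved for the non-conservative mean-field $O(n)$ models in \cite{BM}. For
conservative dynamics, the spectral criterion of \cite{BBD} is a
high-temperature condition.

The plan is the following. Section~\ref{s:reg} describes the three regimes.
Section~\ref{s:cod} gives the coding and the invariant measure, and
Section~\ref{s:arc} treats a short arc with fixed ends. The thermodynamic limit
is obtained in Section~\ref{s:lim}. Section~\ref{s:rel} contains the main
result, Proposition~\ref{MAIN}.

\section{The three regimes}\label{s:reg}

\subsection{Scaling and time constants}

Flipping a bend changes the enclosed area by $\alpha$, where $\alpha=1$ on the
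square lattice and $\alpha=\sqrt3/2$ on the triangular one. We assume
\begin{equation}\label{scal}
\lambda^+/\lambda^-=e^{\alpha\beta_N/N},\qquad \beta_N=\beta+O(1/N),
\end{equation}
with $\beta$ fixed. By reflection we take $\beta\ge0$. On the square lattice
$\beta=2\eta$, and the usual inverse temperature of the ABC model is
$\beta\sqrt3/2$. The critical value is $\beta=4\pi$ in both cases. The rates
$\lambda^\pm$ and the sum $\gamma^++\gamma^-$ stay in a compact subset of
$(0,\infty)$. Nothing else is required of $\gamma^\pm\ge0$.

Let $L$ be the generator and $\PP$ the invariant law. The \emph{relaxation
time} $\trel$ is the least $t$ such that $\|e^{tL}f\|_2\le e^{-1}\|f\|_2$ for
all centred $f\in L^2(\PP)$. For a reversible process it is the inverse of the
spectral gap. The \emph{mixing time} $\tmix$ is the least $t$ at which the law
of the process is within $1/4$ of $\PP$ in total variation, for every initial
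walk.

Throughout, $N$ is large and such that closed walks exist. Positive constants
$c,C$ may depend on $\beta$ and on the bounds on the rates, but not on $N$. We
write $u\asymp v$ for $cv\le u\le Cv$.

\subsection{Phases of the system}

Propositions~\ref{LIMIT} and~\ref{MAIN} establish the following picture.
\begin{itemize}
\item[(a)] $\beta<4\pi$. The walk is folded, of size $N^{1/2}$, and
$\trel\asymp N^2$.
\item[(b)] $\beta=4\pi$. The walk has size $N^{3/4}$, and $\trel\asymp N^{5/2}$.
\item[(c)] $\beta>4\pi$. The walk goes once around an explicit convex curve of
size $N$, with deviations of order $N^{1/2}$, and
$\trel\asymp\tmix\asymp N^3$.
\end{itemize}
For the ABC model, the lower bound in (c) is that of \cite{BCP}. The same paper
conjectures the time scale in (a) for all $\beta<4\pi$, and the relaxation time
in (c) for $4\pi<\beta<8\pi$. For $\beta>8\pi$ it leaves open whether $\trel$ is
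exponential in $N$, as numerical evidence had suggested. To our knowledge, no
polynomial upper bound was known at or above the critical point in either model.

\section{Coding, generator and invariant measure}\label{s:cod}

\subsection{Layers and letters}

On the square lattice a step is uniquely the sum of an element of
$\{\pm(1+i)/2\}$ and an element of $\{\pm(1-i)/2\}$. A walk is thus a pair of
words in two letters, which we call its \emph{layers}. They are the two
exclusion processes of \cite{FF}. On the triangular lattice there is one layer,
with three letters.

Let $\cP$ be the convex hull of $S$. A walk of $n$ steps with displacement $nv$
contains the letter $j$ exactly $n\rho_j(v)$ times. The affine functions
$\rho_j$ are $(1\pm v_1\pm v_2)/2$ in the square case, and
$(1+2\omega\cdot v)/3$, $\omega\in S$, in the triangular case. Each vanishes on
one side of $\cP$. Walks with the same length and displacement therefore differ
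by permutations within the layers. We shall use the Legendre pair
\[
H(p)\egaldef\log\frac1{|S|}\sum_{\omega\in S}e^{p\cdot\omega},\qquad
I(v)\egaldef\log|S|+\sum_j\rho_j(v)\log\rho_j(v).
\]
Since $H''$ is the covariance of a unit vector, $0<H''\le\mathrm{Id}$ and
$I''\ge\mathrm{Id}$. Also $H(p)=|p|^2/4+O(|p|^3)$.

Let $J$ be the rotation by $\pi/2$, and $u\wedge v=Ju\cdot v$. The algebraic
area of a sequence of vectors is
\[
A(\sigma)\egaldef\tfrac12\sum_{j<k}\sigma_j\wedge\sigma_k .
\]
If $\sigma$ is cut into consecutive arcs $\sigma^1,\dots,\sigma^M$ with
displacements $y_1,\dots,y_M$, then
\begin{equation}\label{add}
A(\sigma)=\sum_mA(\sigma^m)+A(y_1,\dots,y_M).
\end{equation}
For a closed walk, $A$ is invariant under cyclic shifts.

\subsection{The invariant measure}

A \emph{$j$-class} is the set of configurations with given steps outside
$\{j,j+1\}$. It consists of one point, two bends, or four folds. Let $\Var_j$ be
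the variance under $\PP$ conditioned on the $j$-class, and put
\[
\cE(f)\egaldef\sum_j\EE\Var_jf,
\]
the sum being over the pairs which are allowed to move.

\begin{lem}\label{INV}
For all $\gamma^\pm$, the unique invariant law is
$\PP(\sigma)\propto\exp(\beta_NA(\sigma)/N)$. Moreover
$\trel\asymp\sup_f\Var f/\cE(f)$, and for centred $f\neq0$
\begin{equation}\label{slow}
\|e^{tL}f\|_2\le e^{-1}\|f\|_2\quad\Longrightarrow\quad t\ge c\,\|f\|_2^2/\cE(f).
\end{equation}
\end{lem}

\begin{proof}
On a $j$-class, $A$ varies only through $\frac12\sigma_j\wedge\sigma_{j+1}$. For
two bends, \eqref{scal} is detailed balance. On four folds $\PP$ is uniform, and
the moves form a random walk on $\mathbb Z/4\mathbb Z$, which preserves the
uniform law. So $\PP$ is invariant. Each class is irreducible and is stable under
the adjacent transposition in either layer, whence uniqueness.

The classes have at most four points, with comparable weights. Summing over them,
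\begin{equation}\label{sector}
-\EE[fLf]\asymp\cE(f),\qquad |\EE[fLg]|\le C\,\cE(f)^{1/2}\cE(g)^{1/2}.
\end{equation}
Let $f_t=e^{tL}f$. The first relation gives
$\frac d{dt}\|f_t\|_2^2\le-c\,\cE(f_t)$. This yields the upper bound on $\trel$,
and also $\int_0^\infty\cE(f_t)dt\le C\|f\|_2^2$. By the second relation,
\[
\|f\|_2^2-\EE[ff_t]=-\int_0^t\EE[fLf_u]\,du\le C\,(t\,\cE(f))^{1/2}\|f\|_2 .
\]
This proves \eqref{slow}, hence the lower bound on $\trel$.
\end{proof}

\paragraph{Remark} For $\gamma^+=\gamma^-$ this is the reversible Gibbs state of
\cite{EKKM,FF2}. The difference $\gamma^+-\gamma^-$, whose role was left open in
\cite{FF}, destroys reversibility but does not change the steady state.

\section{Conditional equilibrium of a short arc}\label{s:arc}

By \eqref{add}, an arc of $n$ steps conditioned on the rest of the walk has the
law $\PP^\varepsilon_{n,y}$ with weights $e^{\varepsilon A/n}$, where $y$ is its
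displacement and $\varepsilon=\beta_Nn/N$. Its partition function is
\[
Z_n^\varepsilon(y)\egaldef|S|^{-n}\sum_{\sigma_1+\dots+\sigma_n=y}e^{\varepsilon A(\sigma)/n}.
\]
We only consider \emph{admissible} $y$, for which the sum is not empty. In this
section $|\varepsilon|\le\varepsilon_0$, where $\varepsilon_0<1$ is a small
absolute constant.

\subsection{Relaxation of an arc}

The next proof combines Caputo's reduction to three sites \cite{CAP} with a
perturbation argument in the spirit of \cite{BCDP,BCP}.

\begin{lem}\label{ARC}
Under $\PP^\varepsilon_{n,y}$ we have
$\Var f\le Cn^2\sum_{j<n}\EE\Var_jf$, uniformly in $n,y,\varepsilon$.
\end{lem}

\begin{proof}
We may assume $n\ge3$. Label the letters, so that a state is one permutation per
layer, with weight $e^U$, $U=\varepsilon A/n$. Let $\tau$ range over the
transpositions of two positions in one layer, and put
$\nabla_\tau f=f\circ\tau-f$. The function $U$ is a sum of terms
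$O(\varepsilon/n)$, one for each pair of letters. Hence
$\nabla_\tau U=O(\varepsilon)$, and
$\nabla_\tau\nabla_{\tau'}U=O(\varepsilon/n)$ when $\tau\ne\tau'$ commute.

Let $\Pi_\tau f$ be $f$ minus its conditional mean on the orbits of $\tau$. This
is an orthogonal projection, and $\|\Pi_\tau f\|_2\asymp\|\nabla_\tau f\|_2$. Put
$\cL=\sum_\tau\Pi_\tau$. For a triple $\Delta$ of positions in one layer, put
$\cL_\Delta=\sum_{\tau\subset\Delta}\Pi_\tau$. Each $\tau$ lies in $n-2$ triples,
and each non-commuting pair lies in exactly one. Therefore
\[
\cL^2=\sum_\Delta\cL_\Delta^2-(n-3)\cL
+\sum_{\tau\ne\tau'\text{ commuting}}\Pi_\tau\Pi_{\tau'} .
\]
For $\varepsilon=0$, the eigenvalues of $\cL_\Delta$ on a six-point orbit are $0$
(simple), $3/2$ and $3$. By continuity, $\cL_\Delta^2\ge\frac43\cL_\Delta$ if
$\varepsilon_0$ is small.

On a four-point orbit of commuting $\tau,\tau'$, the conditional law is within a
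factor $e^{O(\varepsilon/n)}$ of a product law. For a product law the two
projections commute, so their product is nonnegative. Consequently
\[
\langle\Pi_\tau f,\Pi_{\tau'}f\rangle\ge
-C|\varepsilon|n^{-1}\bigl(\|\Pi_\tau f\|_2^2+\|\Pi_{\tau'}f\|_2^2\bigr).
\]
Altogether, for small $\varepsilon_0$,
\[
\cL^2\ge\bigl[\tfrac43(n-2)-(n-3)-C|\varepsilon|n\bigr]\cL\ge\tfrac n4\,\cL ,
\]
and so $\Var f\le Cn^{-1}\sum_\tau\|\nabla_\tau f\|_2^2$.

Finally, $\tau$ is a product of fewer than $2n$ adjacent transpositions, each
used at most twice. Each changes $U$ by $O(\varepsilon/n)$, so all intermediate
states have comparable weights. Cauchy--Schwarz gives
$\|\nabla_\tau f\|_2^2\le Cn\sum_j\EE\Var_jf$. There are $O(n^2)$ transpositions.
\end{proof}

\subsection{Free energy of an arc}

For a Lipschitz curve $z:[0,1]\to\RR^2$ with $z(0)=0$ and $\dot z\in\cP$, let
\[
F_\varepsilon(z)\egaldef\int_0^1I(\dot z)\,ds-\varepsilon\cA(z),\qquad
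\cA(z)\egaldef\frac12\int_0^1z\wedge\dot z\,ds .
\]
In terms of $p=\nabla I(\dot z)$, the Euler--Lagrange equation with fixed ends is
\begin{equation}\label{EL}
\dot z=\nabla H(p),\qquad \dot p=\varepsilon J\nabla H(p).
\end{equation}
The second variation is
\begin{equation}\label{Q}
Q(\zeta)=\int_0^1\dot\zeta\cdot I''(\dot z)\dot\zeta\,ds-2\varepsilon\cA(\zeta),
\qquad\zeta(0)=\zeta(1)=0.
\end{equation}
An integration by parts shows that $\zeta$ lies in the kernel of the associated
bilinear form if and only if $q=I''(\dot z)\dot\zeta$ solves the linearized
equation
\begin{equation}\label{lin}
\dot q=\varepsilon JH''(p)q .
\end{equation}
For $v\in\cP$, put $G_\varepsilon(v)\egaldef\min\{F_\varepsilon(z):z(1)=v\}$.

\begin{lem}\label{FREE}
The minimizer is unique, and the following hold.
\begin{itemize}
\item[(i)] $G_\varepsilon(v)$ is convex in $v$ and continuous in $(\varepsilon,v)$.
\item[(ii)] For $v$ interior to $\cP$, the minimizer is the unique solution of
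\eqref{EL} with $z(1)=v$. It depends smoothly on $(\varepsilon,v)$.
\item[(iii)] If $\rho_j(v)=0<\rho_j(v')$, the derivative of $G_\varepsilon$ at $v$
in the direction $v'-v$ is $-\infty$.
\end{itemize}
\end{lem}

\begin{proof}
We have $|\cA(z)|\le\frac14\|\dot z\|_2^2$ and $I''\ge\mathrm{Id}$. So
$F_\varepsilon$ is strongly convex in $\dot z\in L^2$, and $Q$ is positive
definite. Together with weak compactness, this gives existence and uniqueness, and
shows that $G_\varepsilon$ is convex and lower semicontinuous. A finite convex
function on a polygon is upper semicontinuous \cite[Theorem 10.2]{ROC}, and
$G_\varepsilon$ is Lipschitz in $\varepsilon$. This proves (i).

Consider the smooth map $p(0)\mapsto z(1)$ defined by \eqref{EL}, from $\RR^2$ to
the interior of $\cP$. By convexity every solution is a minimizer, so the map is
injective. Its differential is invertible because $Q$ has no kernel. Now
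$|p(s)-p(0)|\le1$ and
$p\cdot\nabla H(p)\ge H(p)\ge\max_\omega p\cdot\omega-\log|S|$. Hence
$p(0)\cdot z(1)\ge\max_\omega p(0)\cdot\omega-C$, and $z(1)$ approaches
$\partial\cP$ as $|p(0)|\to\infty$. The map is thus proper, hence onto, and (ii)
follows.

Let $z,z'$ be the minimizers for $v,v'$ in (iii). Then $\rho_j(\dot z)=0$ almost
everywhere, and the formula for $I$ gives
\[
F_\varepsilon((1-t)z+tz')\le F_\varepsilon(z)+Ct+\rho_j(v')\,t\log t .\qedhere
\]
\end{proof}

\begin{lem}\label{PART}
\begin{itemize}
\item[(i)] $n^{-1}\log Z_n^\varepsilon(y)=-G_\varepsilon(y/n)+o(1)$, uniformly in
$\varepsilon$ and $y$.
\item[(ii)] Let $y/n$ stay in a compact subset of the interior of $\cP$, and let
$z$ be the minimizer for $v=y/n$. Then, uniformly,
\[
Z_n^\varepsilon(y)\asymp n^{-1}e^{-nG_\varepsilon(y/n)},\qquad
\EE^\varepsilon_{n,y}\max_k|\sigma_1+\dots+\sigma_k-nz(k/n)|^2\le Cn .
\]
\end{itemize}
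\end{lem}

\begin{proof}
(i) Cut the arc into $K$ nearly equal pieces. By \eqref{add} and Stirling's
formula, the walks with prescribed displacements of the pieces contribute
$\exp[-nF_\varepsilon(\bar z)+O(n/K)+O(K\log n)]$, where $\bar z$ is the rescaled
polygon. There are $n^{O(K)}$ polygons, which gives the upper bound.

Conversely, replace the minimizer by its inscribed polygon. By Jensen's inequality
this raises $F_\varepsilon$ by at most $O(1/K)$. In each layer, the amounts of each
letter in each piece form a nonnegative matrix with integer row and column sums.
Such a matrix can be rounded entry by entry without changing these sums
(integrality of network flows). Rounding changes $F_\varepsilon$ by $o(1)$. Let
$n\to\infty$, then $K\to\infty$.

(ii) Put $u_k=n[z(k/n)-z((k-1)/n)]$ and $p_k=\nabla I(u_k)$. Under
$\widetilde\PP$, let the steps be independent, with laws proportional to
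$e^{p_k\cdot\omega}$. Then $\chi_k=\sigma_k-u_k$ is centred. With
$Y_k=\chi_1+\dots+\chi_k$, the constraint on the displacement reads $Y_n=0$. On
this event, summation by parts gives
\begin{multline*}
\log\frac{|S|^{-n}e^{\varepsilon A(\sigma)/n}}{\widetilde\PP(\sigma)}
=-\sum_kI(u_k)+\frac\varepsilon nA(u)+\frac\varepsilon nA(\chi)\\
+\sum_{k<n}Y_k\cdot\Bigl[p_{k+1}-p_k-\frac\varepsilon{2n}J(u_k+u_{k+1})\Bigr].
\end{multline*}
The first two terms add up to $-nG_\varepsilon(y/n)+O(1)$. By \eqref{EL} each
bracket is $O(n^{-2})$, so the last sum is $O(1)$. The probabilities of all steps
are bounded below, and the lattice local limit theorem gives
$\widetilde\PP(Y_n=0)\asymp1/n$. It also bounds by $C/n$ the probability of $Y_n=0$
given either half of the steps.

It remains to control $A(\chi)$. Let $A'$ be the area of the first half of $\chi$,
let $R'=\max_{k\le n/2}|Y_k|^2/n$, and put $\Theta'=R'+|A'|/n$. Define
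$A'',\Theta''$ in the same way from the second half. By Azuma's maximal inequality,
$R'$ has an exponential moment, with absolute constants. Since
$A'=\frac12\sum_kY_{k-1}\wedge\chi_k$ is a martingale sum, Hoeffding's lemma gives
$\widetilde\EE\exp(tA'/n-t^2R')\le1$ for all real $t$. By Cauchy--Schwarz,
$\widetilde\EE e^{\theta\Theta'}\le C$ for some absolute $\theta>0$, and likewise
for $\Theta''$. The local limit bounds then give
\[
\widetilde\EE\bigl[e^{\theta(\Theta'+\Theta'')/2}\mid Y_n=0\bigr]
\le\widetilde\EE\bigl[e^{\theta\Theta'}+e^{\theta\Theta''}\mid Y_n=0\bigr]\le C .
\]
When $Y_n=0$, we have $A(\chi)=A'+A''$ by \eqref{add}, and
$\max_k|Y_k|^2\le2n(\Theta'+\Theta'')$. Take $\varepsilon_0\le\theta/4$. The
conditional mean of $e^{\varepsilon A(\chi)/n}(1+\max_k|Y_k|^2/n)$ is then bounded
above. That of $e^{\varepsilon A(\chi)/n}$ is bounded below, by Jensen's
inequality. Both claims follow.
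\end{proof}

\section{Closed curves and thermodynamic limit}\label{s:lim}

\subsection{Periodic orbits and their stability}

The orbits of $\dot p=J\nabla H(p)$ are the convex curves $\{H=E\}$. Let $T(E)$ be
their period. Its monotonicity is known \cite{FF,ACL}. We need $T'>0$, including at
$E=0$, and this can be read from a formula common to the two lattices.

\begin{lem}\label{PER}
Let $\kappa=1/2$ on the square lattice and $\kappa=1/3$ on the triangular one. Then
\[
T(E)=4\pi\;{}_2F_1\bigl(\kappa,1-\kappa;1;1-e^{-E/\kappa}\bigr).
\]
In particular $T$ is smooth on $[0,\infty)$, increases from $4\pi$ to $\infty$,
and satisfies $T'>0$ and $T'(0)=4\pi(1-\kappa)$.
\end{lem}

\begin{proof}
The period is the derivative of the area of $\{H\le E\}$. Thus, for $r>0$,
\[
\int_0^\infty e^{-rE/\kappa}T(E)\,dE=\int_{\RR^2}e^{-rH(p)/\kappa}dp
=\frac{4\pi\kappa\,\Gamma(r)^2}{\Gamma(r+\kappa)\Gamma(r+1-\kappa)} .
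\]
In the square case the last equality is a product of two beta integrals, because
$e^H=\cosh\frac{p_1+p_2}2\cosh\frac{p_1-p_2}2$. In the triangular case, Dirichlet's
integral gives $\frac2{3\sqrt3}3^{3r}\Gamma(r)^3/\Gamma(3r)$, and we apply the
triplication formula. On the other hand, termwise integration and Gauss's summation
formula give
\[
\int_0^1(1-x)^{r-1}{}_2F_1(\kappa,1-\kappa;1;x)\,dx
=\frac{\Gamma(r)^2}{\Gamma(r+\kappa)\Gamma(r+1-\kappa)} .
\]
Set $x=1-e^{-E/\kappa}$ and use uniqueness of Laplace transforms. The series has
positive coefficients and diverges at $x=1$, which gives the other claims.
\end{proof}

A \emph{critical curve} is a solution of \eqref{EL} with $\varepsilon=\beta$ and
$z(1)=0$. Its momentum is $1$-periodic, since $p(1)-p(0)=\beta Jz(1)$. So either
$z=0$, or $p$ goes $k\ge1$ times around a level $E>0$ with $kT(E)=\beta$. Below,
$Q$ is the form \eqref{Q} with $\varepsilon=\beta$.

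\begin{lem}\label{INDEX}
\begin{itemize}
\item[(i)] At $z=0$, the form $Q$ is positive definite if $\beta<4\pi$ and takes
negative values if $\beta>4\pi$. If $\beta=4\pi$ it is nonnegative, with kernel
$\{\zeta:\dot\zeta\in\mathbb C\,e^{2\pi is}\}$.
\item[(ii)] At a critical curve with $k\ge2$, $Q$ takes negative values.
\item[(iii)] At a critical curve with $k=1$, the kernel of $Q$ is spanned by
$\dot z-\dot z(0)$.
\end{itemize}
\end{lem}

\begin{proof}
If $\dot\zeta=\sum_{l\ne0}h_le^{2\pi ils}$, then at $z=0$ we have
$Q(\zeta)=2\sum_l(1-\frac\beta{4\pi l})|h_l|^2$. This gives (i).

For (ii) we use Jacobi's conjugate point argument, which is classical for convex
Hamiltonian systems \cite{EKE}. The variation $\zeta_0=\dot z-\dot z(0)$
corresponds to the solution $q=\dot p\neq0$ of \eqref{lin}, and it vanishes at
$s=1/k$. Put $\zeta=\zeta_0\one_{[0,1/k]}$. Integration by parts gives
$Q(\zeta)=0$. If $Q$ were nonnegative, $\zeta$ would be in its kernel. A nonzero
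solution of \eqref{lin} would then vanish on $(1/k,1)$, which is impossible.

For (iii), note that $\dot q=\beta J\dot\zeta$, so the kernel corresponds to the
$1$-periodic solutions of \eqref{lin}. Let $\Psi_t$ be the flow of $J\nabla H$.
Differentiating $\Psi_{T(H(w))}(w)=w$ at $w=p(0)$, we get
\[
q(1)=q(0)-T'(E)\,\bigl(\nabla H(w)\cdot q(0)\bigr)\,J\nabla H(w).
\]
As $T'(E)>0$, the solution $q$ is periodic only if $q(0)$ is parallel to $\dot p(0)$.
\end{proof}

\paragraph{Remark} In the triangular case, $F_\beta$ is, up to a constant, the ABC
free energy of the profiles $\rho_j(\dot z)$. By (ii), its critical profiles of
period $1/k$, $k\ge2$, are never local minimizers. This answers a question of
\cite{ACL}, recalled in the introduction of \cite{BCP}.

For $w\in\RR^2$, let $z_w$ be the solution of \eqref{EL} with $p(0)=w$ and with
$\varepsilon$ equal to $b(w)\egaldef T(H(w))$. It is a closed curve, and depends
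smoothly on $w$. Define
\[
\cZ\egaldef\begin{cases}\{0\},&\beta\le4\pi,\\
\{z_w:b(w)=\beta\},&\beta>4\pi.\end{cases}
\]
In the second case $\cZ$ consists of the curves $z(\cdot+\theta)-z(\theta)$,
$\theta\in\RR/\mathbb Z$, where $z$ is any one of its elements.

\subsection{The skeleton of the walk}

We now reduce the problem to a fixed finite dimension, as one does with broken
geodesics in Morse theory \cite{MIL}. Fix $M\ge3$ with
$2(\beta+1)/M<\varepsilon_0$. Put $X_m=\sum_{j\le mN/M}\sigma_j$, so that
$X_0=X_M=0$. The \emph{skeleton} is $X=(X_1,\dots,X_{M-1})$. It belongs to a product
$\mathbb L$ of cosets of the lattice generated by $S-S$. The skeleton of a
continuous curve is $(z(m/M))_{0<m<M}$.

Let $D$ be the polytope of those $x\in(\RR^2)^{M-1}$ for which all
$v_m=M(x_m-x_{m-1})$ lie in $\cP$, with $x_0=x_M=0$. Let $D^\circ$ be its interior.
The minimum of $F_\beta$ over closed curves with skeleton $x$ is
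\[
\Phi(x)=\Phi_\beta(x)=\frac1M\sum_{m=1}^MG_{\beta/M}(v_m)
-\frac\beta2\sum_{m=1}^Mx_{m-1}\wedge x_m ,
\]
and it is attained at a unique curve $z^x$. The function $\Phi$ is continuous on
$D$. On $D^\circ$, both $\Phi$ and $z^x$ are smooth in $(\beta,x)$.

Given $X$, the $M$ arcs are independent, by \eqref{add}. The probability $\PP(X)$ is
proportional to the product $W(X)$ of their partition functions and of
$\exp(\frac{\beta_N}{2N}\sum_mX_{m-1}\wedge X_m)$. Lemma~\ref{PART}(i) gives
\begin{equation}\label{rough}
N^{-1}\log W(X)\to-\Phi(x)\qquad\text{if $X$ is admissible and }X/N\to x .
\end{equation}
Let $z_N$ be the rescaled walk, which interpolates linearly the values
$z_N(k/N)=(\sigma_1+\dots+\sigma_k)/N$. When $X/N$ stays in a compact subset of
$D^\circ$, every $X\in\mathbb L$ is admissible, and Lemma~\ref{PART}(ii) gives
\begin{gather}
W(X)\asymp N^{-M}e^{-N\Phi(X/N)},\label{sharp}\\
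\EE\bigl[\|z_N-z^{X/N}\|_\infty^2\mid X\bigr]\le C/N .\label{close}
\end{gather}
Indeed, rounding $mN/M$ and replacing $\beta_N$ by $\beta$ move the arguments of
smooth functions by $O(1/N)$.

Let $\cM$ be the set of skeletons of the curves in $\cZ$, and let $\xi(w)$ be the
skeleton of $z_w$.

\begin{lem}\label{LAND}
\begin{itemize}
\item[(i)] Unless $x\in D$ is an interior critical point of $\Phi$, the value
$\Phi(x)$ can be strictly lowered by moving a single $x_m$.
\item[(ii)] The set of minimizers of $\Phi$ is $\cM$. For $\beta>4\pi$ it is a
smoothly embedded circle. The other critical points form a compact subset of
$D^\circ$, and at each of them $\Phi''$ has a negative eigenvalue.
\item[(iii)] If $\beta\ne4\pi$, then near $\cM$ we have
$|\nabla\Phi(x)|\asymp d(x,\cM)$ and $\Phi(x)-\min\Phi\asymp d(x,\cM)^2$.
\item[(iv)] If $\beta=4\pi$, the formula $x=\xi(w)+\nu$, with
$\nu\perp\ker\Phi''(0)$, defines smooth coordinates near $0$. In these coordinates,
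\begin{gather}
\varphi(w)\egaldef\Phi(\xi(w))=\tfrac{1-\kappa}{32}|w|^4+O(|w|^5),\qquad
\nabla\Phi(\xi(w))=O(|w|^3),\label{quart}\\
\Phi(x)\asymp|w|^4+|\nu|^2,\qquad |w|^3+|\nu|\le C|\nabla\Phi(x)|.\label{valley}
\end{gather}
\end{itemize}
\end{lem}

\begin{proof}
(i) This is clear in $D^\circ$. On the boundary, some $\rho_j(v_m)$ vanishes. Since
$\sum_mv_m=0$, there are adjacent indices $m,m'$ with
$\rho_j(v_m)=0<\rho_j(v_{m'})$. Move the vertex between these two arcs so that $v_m$
and $v_{m'}$ approach each other. By Lemma~\ref{FREE}, the term $G(v_m)$ has
derivative $-\infty$, while the derivatives of the other terms are bounded above.

(ii) The derivative of $\Phi$ in $x_m$ is, up to sign, the jump of the momentum of
$z^x$ at $m/M$. So the critical points are the skeletons of the critical curves. At
such a point, the variations $\partial_hz^x$ solve \eqref{lin} on each arc. They are
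therefore $Q$-orthogonal to the variations vanishing at all the points $m/M$. On the
latter, $Q$ is positive definite, and the two spaces are complementary. Since
$h\cdot\Phi''(x)h=Q(\partial_hz^x)$, the Hessian has a negative direction exactly
when $Q$ does, and taking skeletons identifies the two kernels.

By (i), the minimum of $\Phi$ is attained at a critical point.
Lemma~\ref{INDEX} gives a negative direction at every critical point outside $\cM$,
and $\Phi$ is constant on $\cM$. Hence $\cM$ is the set of minimizers. For
$\beta>4\pi$, its parametrization by $\theta$ is injective, because a critical curve
is determined by its skeleton. The derivative in $\theta$ is the skeleton of the
kernel element $\dot z-\dot z(0)$, so it is nonzero. The remaining critical points
are then $0$ and finitely many closed curves.

(iii) By Lemma~\ref{INDEX}, $\Phi''$ is positive definite in the directions normal to
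$\cM$. Apply Taylor's formula.

(iv) As $w\to0$, we have $\dot z_w=\frac w2e^{2\pi is}+O(|w|^2)$. So $\xi'(0)$ maps
$\RR^2$ bijectively onto $\ker\Phi''(0)$, which justifies the coordinates. Also
\[
\cA(z_w)=\frac{|w|^2}{16\pi}+O(|w|^3),\qquad
b(w)=4\pi+\pi(1-\kappa)|w|^2+O(|w|^3).
\]
We know that $\nabla\Phi_{b(w)}(\xi(w))=0$, and that $\Phi_b$ and $\nabla\Phi_b$
vanish at $0$ for all $b$ near $4\pi$. Therefore
$\nabla\Phi_{4\pi}(\xi(w))=O(|b(w)-4\pi|\,|w|)=O(|w|^3)$.

Put $\mu(w)=\Phi_{b(w)}(\xi(w))$. Since $\partial_\beta\Phi_\beta(x)=-\cA(z^x)$, we
have $\nabla\mu=-\cA(z_w)\nabla b$, so that
$\mu=-\frac{1-\kappa}{32}|w|^4+O(|w|^5)$. Expanding in $\beta$ gives
$\varphi=\mu+(b-4\pi)\cA(z_w)+O(|w|^5)$. This proves \eqref{quart}. As $\varphi$ is
smooth, its expansion may be differentiated.

The first part of \eqref{valley} follows by expanding in $\nu$. For the second, write
\[
\nabla\Phi(x)=\nabla\Phi(\xi(w))+\Phi''(0)\nu+O\bigl((|w|+|\nu|)|\nu|\bigr).
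\]
This gives $|\nu|\le C(|\nabla\Phi(x)|+|w|^3)$. Multiplying by the transpose of
$\xi'(w)$, and using $\Phi''(0)\xi'(0)=0$, we also get
$|w|^3\le C|\nabla\varphi(w)|\le C|\nabla\Phi(x)|+o(|\nu|)$. The two bounds imply the
claim.
\end{proof}

\subsection{Limit shape and size of the fluctuations}

\begin{prop}\label{LIMIT}
Under the scaling \eqref{scal}, and with $d$ the uniform distance,
\[
\EE\,d(z_N,\cZ)^2\asymp
\begin{cases}N^{-1},&\beta\ne4\pi,\\ N^{-1/2},&\beta=4\pi.\end{cases}
\]
For $\beta>4\pi$, the walk $z_N$ converges in law to $z(\cdot+\theta)-z(\theta)$,
where $z\in\cZ$ and $\theta$ is uniform on $[0,1]$.
\end{prop}

\begin{proof}
There are polynomially many skeletons. By \eqref{rough} and compactness, $X/N$ lies
outside a given neighbourhood of $\cM$ with exponentially small probability. Inside
it we use \eqref{sharp}. Sums are comparable to integrals, because $N\Phi$ varies by
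$O(1)$ between neighbouring lattice points. Lemma~\ref{LAND}(iii) and (iv) then give
the stated orders for $\EE\,d(X/N,\cM)^2$. They carry over to $z_N$ by \eqref{close},
since near $\cM$
\[
c\,d(X/N,\cM)-C/N\le d(z_N,\cZ)\le\|z_N-z^{X/N}\|_\infty+C\,d(X/N,\cM).
\]
The curves $z_N$ are $1$-Lipschitz, hence tight. Every limit law is carried by $\cZ$
and inherits the shift invariance of $\PP$, so $\theta$ is uniform.
\end{proof}

\paragraph{Remark} On the square lattice, put $\nu_\pm=\dot z_1\pm\dot z_2$. Then
\eqref{EL} becomes $\dot\nu_\pm=\pm\eta(1-\nu_\pm^2)\nu_\mp$, which is the system of
\cite{FF}. The limit curve is a translate of
\[
\cosh(2\eta x_1)+\cosh(2\eta x_2)=2e^E,\qquad T(E)=2\eta .
\]
For the ABC model the convergence in law, without the error estimate, is in
\cite{BCP}.

\section{Relaxation to equilibrium}\label{s:rel}

\subsection{From the walk to its skeleton}

We separate two scales, in the spirit of \cite{GOVW}. For a function $g$ of the
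skeleton, put
\[
P_mg\egaldef\EE[g\mid X_l,\ l\ne m],\qquad
V_g\egaldef\sum_m(g-P_mg)^2,\qquad \cG(g)\egaldef\EE V_g .
\]
Thus $\cG$ is the Dirichlet form of the chain which resamples one vertex at a time.

\begin{lem}\label{RED}
Let $f$ be a function of the walk, and let $g=\EE[f\mid X]$. Then
\[
\EE(f-g)^2+\cG(g)\le CN^2\cE(f).
\]
\end{lem}

\begin{proof}
For each $m$,
\[
\EE(f-g)^2+\EE(g-P_mg)^2=\EE\Var(f\mid X_l,\ l\ne m).
\]
Under this conditioning the walk consists of $M-1$ independent arcs, each with
$|\varepsilon|\le\varepsilon_0$. By tensorization of the variance and
Lemma~\ref{ARC}, the right side is at most $CN^2\cE(f)$. Sum over $m$.
\end{proof}

\subsection{Absence of traps}

Fix a small neighbourhood $\mathcal U$ of $\cM$ in which Lemma~\ref{LAND}(iii) or
(iv) applies. For $R>0$, define the \emph{core}
\[
\mathcal C_R\egaldef\{X:\ X/N\in\mathcal U,\ |\nabla\Phi(X/N)|\le RN^{-1/2}\}.
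\]
The next lemma plays the part that a Lyapunov function has for diffusions \cite{MS}.

\begin{lem}\label{CORE}
There are constants $R$ and $C$ such that, for all $g$,
\[
\EE g^2\le C\,\cG(g)+2\,\EE[g^2\one_{\mathcal C_R}].
\]
\end{lem}

\begin{proof}
We cover the complement of the core by a bounded number of sets $B$ satisfying
\begin{equation}\label{small}
\EE[g^2\one_B]\le C\,\cG(g)+\delta_B\,\EE g^2,\qquad \sum_B\delta_B\le\tfrac12 .
\end{equation}
Summing these inequalities proves the lemma. Fix a compact neighbourhood
$\mathcal K\subset D^\circ$ of the set of all critical points.

\emph{Step 1: outside $\mathcal K$.} There is $c>0$ such that every admissible $X$
with $X/N\notin\mathcal K$ can be changed at one vertex into an $X'$ with
$\PP(X')\ge e^{cN}\PP(X)$. Otherwise there would be a sequence $X/N\to x$, with $x$
not critical, along which the best gain is $e^{o(N)}$. Lemma~\ref{LAND}(i) gives a
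point $x'$ with $\Phi(x')<\Phi(x)$, which differs from $x$ at one vertex. Such a move
redistributes the letters of each layer between two adjacent arcs. Rounding the
numbers of letters, while keeping their totals and the lengths of the arcs, we obtain
admissible $X'$ which differ from $X$ at that vertex only and satisfy $X'/N\to x'$.
This contradicts \eqref{rough}.

Let $B_m$ be the set of $X$ for which vertex $m$ can be used. A vertex has $O(N^2)$
positions, so $P_m\one_{B_m}\le CN^2e^{-cN}$. Hence
\[
\EE[g^2\one_{B_m}]\le2\,\EE(g-P_mg)^2+2\,\EE[(P_mg)^2P_m\one_{B_m}]
\le2\,\cG(g)+o(1)\,\EE g^2 .
\]

\emph{Step 2: a translation estimate.} For a lattice vector $h$, put
$h^m=(h_1,\dots,h_m,0,\dots,0)$, with $h^0=0$. Suppose that for all $X\in B$ and all $m$,
\[
\PP(X)\le K\,\PP(X+h^m),\qquad \PP(X)\le\delta\,\PP(X+h).
\]
The function $P_mg$ takes the same value at $X+h^{m-1}$ and at $X+h^m$. Therefore
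\[
|g(X+h)-g(X)|\le\sum_m\bigl(|g-P_mg|(X+h^{m-1})+|g-P_mg|(X+h^m)\bigr).
\]
Squaring, and summing over $B$, we get
\begin{equation}\label{shift}
\EE[g^2\one_B]\le8MK\,\cG(g)+2\delta\,\EE g^2 .
\end{equation}

\emph{Step 3: large gradient.} Let $x=X/N\in\mathcal K$, with
$|\nabla\Phi(x)|>RN^{-1/2}$. Consider the vectors $h=\pm\lfloor\sqrt N\rfloor e$,
where $e$ runs over a fixed lattice basis whose elements each move one vertex. One of
them satisfies $N[\Phi(x+h/N)-\Phi(x)]\le-cR+C$. Group the points according to this
vector. By \eqref{sharp}, the estimate \eqref{shift} applies to each group, with $K=C$
and $\delta=Ce^{-cR}$. Fix $R$ so large that these groups contribute at most $1/8$ to
the sum in \eqref{small}.

\emph{Step 4: saddles.} There remain the points of $\mathcal K\setminus\mathcal U$ at
which $|\nabla\Phi|\le RN^{-1/2}$. As $N\to\infty$, they approach the critical points
outside $\cM$. By Lemma~\ref{LAND}(ii), we can cover the latter by finitely many open
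balls, each with a unit vector $e$ such that $e\cdot\Phi''e\le-c$ on the doubled ball.
Let $h$ be a lattice vector within $O(1)$ of $t\sqrt Ne$, with $t$ fixed. For the
remaining points $x$ in that ball, and for large $N$,
\[
N[\Phi(x+h/N)-\Phi(x)]\le Rt-ct^2/2+1 .
\]
The partial translations $h^m$ change $N\Phi$ by at most a constant depending on $R$
and $t$. So \eqref{shift} applies, with $\delta=Ce^{Rt-ct^2/2}$ and with $K$
independent of $N$. For $t$ large, these sets also contribute at most $1/8$.
\end{proof}

\subsection{Slow modes}

\begin{lem}\label{SKEL}
We have $\Var g\le C\,\Lambda_N\,\cG(g)$, where $\Lambda_N$ equals $1$, $N^{1/2}$ or
$N$ according as $\beta<4\pi$, $\beta=4\pi$ or $\beta>4\pi$. In the last case, also
\begin{equation}\label{nash}
\EE g^2\le Cr^2\cG(g)+C\,\frac{\sqrt N}r\,(\EE|g|)^2,\qquad 1\le r\le\sqrt N .
\end{equation}
\end{lem}

\begin{proof}
Let $R'$ be a large constant. For $x\in\mathcal U$ with $\nabla\Phi(x)=O(N^{-1/2})$,
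the \emph{cell} centred at $x$ is
\[
B=\{X\in\mathbb L:\ |X_m-Nx_m|\le R'\sqrt N\text{ for all }m\}.
\]
It is a product set, and by \eqref{sharp} we have $W\asymp N^{-M}e^{-N\Phi(x)}$ on it.
Let $g_B=\EE[g\mid B]$. Tensorize the variance under the uniform law on $B$, and recall
that $P_mg$ does not depend on $X_m$. This gives
\[
\EE[(g-g_B)^2\one_B]\le C\,\EE[V_g\one_B].
\]
If the centres of $B$ and $B'$ are within $R'/(2\sqrt N)$, then $B\cap B'$ carries a
fixed fraction of the mass of each. In that case
\[
\PP(B)(g_B-g_{B'})^2\le C\,\EE[V_g\one_{B\cup B'}].
\]
In each regime we shall cover the core by cells $B_j$, with bounded multiplicity. They
are indexed by a graph of bounded degree, and neighbouring centres are within
$O(N^{-1/2})$. Write $g_j=g_{B_j}$, and take weights $m_j\asymp\PP(B_j)$. For $R'$ large,
the last two bounds and Lemma~\ref{CORE} yield
\begin{equation}\label{graph}
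\EE g^2\le C\,\cG(g)+C\sum_jm_jg_j^2,\qquad
\mathcal D\egaldef\sum_{j\sim j'}m_j(g_j-g_{j'})^2\le C\,\cG(g).
\end{equation}
We may subtract a constant from $g$. So it suffices to prove a Poincar\'e inequality on
this weighted graph. Taking $g=1$ also shows that $\sum_jm_j\asymp1$.

\emph{(a) $\beta<4\pi$.} By Lemma~\ref{LAND}(iii), the single cell centred at $0$ covers
the core, and the claim follows.

\emph{(b) $\beta=4\pi$.} By \eqref{valley}, $|w|\le CN^{-1/6}$ and $|\nu|\le CN^{-1/2}$
on the core. Take the centres $\xi(j/\sqrt N)$, with $j\in\mathbb Z^2$ and
$|j|_\infty\le CN^{1/3}$. By \eqref{quart} the gradient there is $O(N^{-1/2})$, as
required. We choose $m_j$ exactly proportional to $\exp[-N\varphi(j/\sqrt N)]$.

Put $\ell=\lceil N^{1/4}\rceil$ and let $K\ge2$. For $|j|_\infty\ge K\ell$, choose a
signed coordinate vector $e$ with $j\cdot e=|j|_\infty$. When $\sqrt Nw$ is on the
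segment from $j$ to $j-\ell e$, we have $w\cdot e\ge|w|/3$, and so
$e\cdot\nabla\varphi(w)\ge c|w|^3$. The weights therefore increase along this segment,
and $m_j\le e^{-cK^3}m_{j-\ell e}$. Each edge lies on at most $2\ell$ segments, and each
point is the end of at most four. By Cauchy--Schwarz,
\[
\sum_{|j|_\infty\ge K\ell}m_jg_j^2\le C\ell^2\mathcal D+8e^{-cK^3}\sum_jm_jg_j^2 .
\]
For a large fixed $K$, it follows that
\begin{equation}\label{box}
\sum_jm_jg_j^2\le C\ell^2\mathcal D+2\sum_{|j|_\infty<K\ell}m_jg_j^2 .
\end{equation}
On the box $|j|_\infty<K\ell$ the weights are comparable, because $N\varphi=O(1)$ there.
Its Poincar\'e constant is thus $O(\ell^2)=O(N^{1/2})$.

\emph{(c) $\beta>4\pi$.} Take $\ell=\lceil\sqrt N\rceil$ equally spaced centres on the
circle $\cM$. The cells cover the core by Lemma~\ref{LAND}(iii). They have comparable
masses, so we may choose $m_j=1/\ell$. The Poincar\'e constant of this cycle is
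$O(\ell^2)=O(N)$.

To get \eqref{nash}, cut the cycle into intervals of length $\asymp r$. On each of them,
\[
\sum_jg_j^2\le Cr^2\sum_j(g_{j+1}-g_j)^2+\frac Cr\Bigl(\sum_j|g_j|\Bigr)^2 .
\]
Add these inequalities and divide by $\ell$. Then use \eqref{graph}, together with
$\ell^{-1}\sum_j|g_j|\le C\,\EE|g|$.
\end{proof}

\subsection{Relaxation and mixing times}

\begin{prop}\label{MAIN}
Consider closed walks on either lattice, with periodic boundary conditions or with fixed
extremities, under the assumptions of Section~\ref{s:reg}. Then
\[
\trel\asymp\begin{cases}
N^2,&0\le\beta<4\pi,\\ N^{5/2},&\beta=4\pi,\\ N^3,&\beta>4\pi.
\end{cases}
\]
For every $\beta>4\pi$, we also have $\tmix\asymp N^3$.
\end{prop}

\begin{proof}
\emph{Upper bound on $\trel$.} Lemmas~\ref{RED} and~\ref{SKEL} give
\[
\Var f=\EE(f-g)^2+\Var g\le CN^2\Lambda_N\,\cE(f).
\]
We conclude by Lemma~\ref{INV}.

\emph{Lower bound on $\trel$.} For a fixed integer $k\ne0$, let
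\[
\psi=\frac1N\sum_j\sigma_je^{-2\pi ikj/N},\qquad
a_k(z)=\int_0^1\dot z\,e^{-2\pi iks}ds=2\pi ik\int_0^1z\,e^{-2\pi iks}ds,
\]
where $z$ is a closed curve. By shift invariance, $\EE\psi=0$. A move preserves
$\sigma_j+\sigma_{j+1}$, so it changes $\psi$ by $O(N^{-2})$. The real and imaginary
parts of $\psi$ thus have $\cE\le CN^{-3}$. By Lemma~\ref{INV}, it is enough to find $k$
such that
\begin{equation}\label{mode}
\EE|\psi|^2\ge c\,\Lambda_N/N .
\end{equation}
We have $\psi=a_k(z_N)+O(1/N)$. So for $X/N\in\mathcal U$, \eqref{close} gives
\[
\EE\bigl[|\psi|^2\mid X\bigr]\ge\tfrac12|a_k(z^{X/N})|^2-C_0/N .
\]

If $\beta<4\pi$, the differential of $x\mapsto z^x$ at $0$ is injective. Hence for some
$k\ne0$ and some direction $e$, the derivative of $a_k(z^x)$ along $e$ is nonzero at $0$.
For a large constant $K$, we then have $|a_k|^2\ge4C_0/N$ on the cell centred at
$Ke/\sqrt N$. Its probability is comparable to that of the cell centred at $0$, which is
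bounded below.

If $\beta=4\pi$, take $k=1$. Then $a_1(z^x)=w/2+O(|w|^2+|\nu|)$. In the notation of case
(b) above, $|a_1|\ge cN^{-1/4}$ on the cells with $K\ell/2\le|j|_\infty<K\ell$. Their
union has probability bounded below, by \eqref{box} with $g=1$.

If $\beta>4\pi$, choose $k$ with $a_k\ne0$ at some curve of $\cZ$. The modulus $|a_k|$ is
constant on $\cZ$, and we apply Proposition~\ref{LIMIT}. This proves \eqref{mode} in all
three cases.

\emph{Lower bound on $\tmix$.} Let $\beta>4\pi$. Either the real or the imaginary part of
$\psi$ is a centred function $f$ with $|f|\le1$ and $\|f\|_2\ge c$. For every integer $n$,
submultiplicativity gives $\|e^{n\tmix L}f\|_\infty\le2^{1-n}$. Take $n$ large and fixed.
Then \eqref{slow} gives $n\tmix\ge cN^3$.

\emph{Upper bound on $\tmix$.} We use Nash's method \cite{DSC}. By \eqref{nash} and
Lemma~\ref{RED}, there is $C_1\ge1$ such that every probability density $f$ with respect
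to $\PP$ satisfies
\[
\EE f^2\le C_1r^2N^2\cE(f)+C_1\sqrt N/r,\qquad1\le r\le\sqrt N .
\]
Let $f_t$ be the density at time $t$, starting from any walk, and let $u(t)=\EE f_t^2$.
Then $u(0)\le e^{CN}$, and $u'\le-c\,\cE(f_t)$ by \eqref{sector}. There are three stages.
\begin{itemize}
\item While $u\ge2C_1\sqrt N$, take $r=1$. This gives $u'\le-cu/N^2$.
\item While $2C_1\le u\le2C_1\sqrt N$, take $r=2C_1\sqrt N/u$. This gives
$u'\le-cu^3/N^3$, that is, $(u^{-2})'\ge c/N^3$.
\item Once $u\le2C_1$, the Poincar\'e inequality gives $(u-1)'\le-c(u-1)/N^3$, which we
use until $u\le5/4$.
\end{itemize}
Each stage lasts $O(N^3)$. At the end, the distance in total variation is at most
$\frac12\sqrt{u-1}\le\frac14$.
\end{proof}

\section{Conclusion}

The unfolding transition is the only value of $\beta$ at which the order of the relaxation
time changes. Above it, curves which wind several times are saddles of the free energy,
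and the slowest mode is the position of the origin along the limit curve. Within the
scaling \eqref{scal} there is therefore no separate glassy phase at the level of the
relaxation and mixing exponents.

We have not tracked the dependence of the constants on $\beta$. Our results are thus
compatible with the slow coarsening seen in \cite{FF} at large $\eta$, and they do not
cover $\eta$ growing with $N$. We have also obtained only orders of magnitude for the
fluctuations and the time constants. Finding the prefactors, and proving convergence of
the slow modes to the diffusions predicted in \cite{BD,GD}, would be the next steps.

\end{document}
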